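\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ga}{{\mathcal G \mathcal A}}
\newcommand{\BS}{{\mathbb S}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{A short proof of Arapura's positivity and vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of the main theorem of Arapura's paper
\cite{A}, and of the vanishing theorem for vector bundles that he draws
from it (corollaries \ref{cor:pos} and \ref{cor:van}). The theorem says
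that the Schur-Weyl powers of a nef and big bundle become
{\em geometrically positive} after twisting by a suitable power of the
determinant. This asks for more than vanishing. Certain sheaves have to be
built, using direct images, summands and extensions, out of sheaves
$f_*\omega_Y\otimes H$ in which $H$ is an {\em ample} line bundle. The main
difficulty is thus the passage from ``nef and big'' to ``ample''. In
\cite{A} it takes an embedded resolution, a Kawamata cover and a cyclic
cover, with multiplicities and transversality controlled at each stage. Our
point is that no such control is needed. We adjoin $N$th roots of the local
equations of one fixed divisor and take an arbitrary resolution. For large
$N$ the chain rule forces the roots to divide the Jacobian, and the trace
map then gives the required summand.

The other step, from vector bundles to line bundles, uses a device of Kim
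and Manivel \cite[2.2]{KiM}: a Schur-Weyl power is a summand of a symmetric
power of a direct sum. This removes the flag bundles and the Borel-Weil
theorem from the argument of \cite{A}. The lemmas on big bundles go as
well, since a single section now supplies our divisor. For the vanishing
statement alone, the shortest earlier route that we know is to combine this
device with the nef and big form of Koll\'ar's theorem. That route does not
give geometric positivity. It also leaves the difficulty inside the quoted
theorem, whose usual proofs \cite{EV, Ko3} again go through normal crossing
$\Q$-divisors and the structure of cyclic covers. We use neither, and
obtain that form of Koll\'ar's theorem along the way.

Varieties are integral and defined over $\C$, and powers of line bundles
are tensor powers. The covering argument occupies the first section. The
second proves the main theorem, and the third reads off Arapura's
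statements. The one fact that we need about Young symmetrizers is checked
in the appendix. We take definitions from \cite{A}, but no results.

%%%%%%%%%%
\section{Geometric Acyclicity and Roots of Divisors}

Following \cite{A}, we attach to each projective variety $X$ a class
$\ga(X)$ of coherent sheaves, called {\em geometrically acyclic}. These are
the smallest classes with the following properties.
\begin{enumerate}
\item[GA1.] $f_*\omega_Y\otimes H\in\ga(X)$ for every morphism $f:Y\to X$
from a smooth projective variety and every ample line bundle $H$ on $X$.
\item[GA2.] $\ga(X)$ is closed under extensions.
\item[GA3.] $\ga(X)$ is closed under direct summands.
\item[GA4.] $g_*\ga(X)\subseteq\ga(X')$ for every morphism $g:X\to X'$.
\end{enumerate}

We will use Koll\'ar's vanishing theorem in its original form
\cite[2.1]{Ko1}: for $f$ and $H$ as in GA1,
\begin{equation}\label{eq:kollar}
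H^i(X,R^jf_*\omega_Y\otimes H)=0\qquad (i>0,\ j\ge 0).
\end{equation}
(It is stated there for surjective $f$, but $X$ can be replaced by $f(Y)$.)
We will also use Kleiman's theorem that the tensor product of a nef line
bundle and an ample one is ample \cite[1.4.10]{L}.

The next result \cite[thm 1]{A} explains the terminology. It is not needed
later, and we include the proof, which is essentially Arapura's, only for
completeness.

\begin{thm}\label{thm:ga}
If $\F\in\ga(X)$, then $R^ig_*\F=0$ for all $i>0$ and all morphisms
$g:X\to X'$ of projective varieties.
\end{thm}

\begin{proof}
Let $\cC(X)$ consist of the coherent sheaves $\F$ with
$H^i(X,\F\otimes M)=0$ for all $i>0$ and all nef line bundles $M$. Take
$\F\in\cC(X)$, an ample $H$ on $X'$, and $n\gg 0$. By Serre's theorems and
the Leray spectral sequence, $R^ig_*\F\otimes H^n$ is globally generated
with space of sections $H^i(X,\F\otimes g^*H^n)$. So $R^ig_*\F=0$ for
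$i>0$. A second use of Leray shows that $\cC$ satisfies GA4. It satisfies
GA1 by (\ref{eq:kollar}), and GA2 and GA3 trivially. Hence
$\ga\subseteq\cC$.
\end{proof}

The substance of this note lies in the next two lemmas.

\begin{lemma}\label{lemma:jac}
Let $g:Z\to Y$ be a surjective, generically finite morphism of smooth
projective varieties. Let $B$ and $B'$ be effective divisors on $Y$ and $Z$
with $g^*B=NB'$, where the integer $N$ exceeds the multiplicity of $B$ at
every point. Then $\omega_Y$ is a direct summand of
$\R g_*(\omega_Z(-B'))$ in the derived category of $Y$.
\end{lemma}

\begin{proof}
We first show that the Jacobian of $g$ vanishes along $B'$, multiplicities
included. Let $F$ be a component of $B'$, with coefficient $b$. Near a
smooth point $z$ of $F$, choose holomorphic coordinates $z_1,\ldots,z_d$ on
$Z$ such that $F=\{z_1=0\}$. Choose coordinates $y_1,\ldots,y_d$ near
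$y=g(z)$, and regard germs of functions at $y$ as germs at $z$ by composing
with $g$. Write $v$ for the order of vanishing along $F$. The Jacobian
$J=\det(\partial y_i/\partial z_l)$ has $v(J)<\infty$, because $g$ is
generically \'etale.

For a germ $u$ at $y$, we have
$$\frac{\partial u}{\partial z_l}
=\sum_i\frac{\partial y_i}{\partial z_l}\,\frac{\partial u}{\partial y_i}.$$
By Cramer's rule, $J\cdot\partial u/\partial y_i$ lies in the ideal
generated by the $\partial u/\partial z_l$, and each of these has order at
least $v(u)-1$. Therefore
$$v(u)\le v(\partial u/\partial y_i)+v(J)+1 .$$
A local equation $s$ of $B$ has multiplicity less than $N$ at $y$, so fewer
than $N$ differentiations with respect to the $y_i$ will turn it into a
unit. Applying the inequality at each step gives
$$Nb=v(s)<N\,(v(J)+1).$$
As $b$ and $v(J)$ are integers, $b\le v(J)$.

Pullback of top degree forms therefore defines the first arrow in
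$$\omega_Y\to\R g_*(\omega_Z(-B'))\to\R g_*\omega_Z\to\omega_Y .$$
The last arrow is the trace map of duality theory \cite{Ha}, which sums a
form over the sheets of $g$ wherever $g$ is finite and \'etale. The
composite is an endomorphism of the line bundle $\omega_Y$ which equals
$\deg g$ on a dense open set, and hence everywhere. So it is invertible.
\end{proof}

\begin{lemma}\label{lemma:root}
Let $f:Y\to X$ be a surjective morphism of projective varieties with $Y$
smooth. Let $L$ be a line bundle and $D$ an effective Cartier divisor on
$X$, such that $L^N(-D)$ is ample for all $N\gg0$. Then
$f_*\omega_Y\otimes L\in\ga(X)$, and
$$H^i(X,R^jf_*\omega_Y\otimes L)=0\qquad(i>0,\ j\ge0).$$
\end{lemma}

\begin{proof}
The multiplicities of $B=f^*D$ at the points of $Y$ are bounded, by upper
semicontinuity. Fix an $N$ which exceeds all of them and makes $L^N(-D)$
ample.

Cover $X$ by finitely many open sets $U_\alpha$ on which $D$ has an
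equation $s_\alpha$. Choose $N$th roots $t_\alpha$ of the $s_\alpha$ in an
algebraic closure of $\C(X)$, and let $q:W\to X$ be the normalization of
$X$ in the finite extension that they generate. Then $t_\alpha$ is regular
on $q^{-1}U_\alpha$, and $t_\alpha/t_\beta$ is a unit on
$q^{-1}(U_\alpha\cap U_\beta)$, because this is true of their $N$th powers
and $W$ is normal. So the $t_\alpha$ define an effective Cartier divisor
$D'$ with $ND'=q^*D$. The line bundle $A=(q^*L)(-D')$ is ample, since
$A^N=q^*(L^N(-D))$ and $q$ is finite.

Choose an irreducible component of $Y\times_XW$ which dominates $Y$, and
let $Z$ be any projective resolution of it \cite{Hi}. We get a commutative
square
$$
\begin{array}{ccc}
Z&\stackrel{h}{\longrightarrow}&W\\
g\downarrow\phantom{g}& &\phantom{q}\downarrow q\\
Y&\stackrel{f}{\longrightarrow}&X
\end{array}
$$
in which $g$ is surjective and generically finite. The map $h$ is
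surjective, because $qh$ is surjective and $q$ is finite. Thus $B'=h^*D'$
is defined, and $g^*B=NB'$. Apply $R^jf_*$ to the splitting of lemma
\ref{lemma:jac} and tensor with $L$. This exhibits
$R^jf_*\omega_Y\otimes L$ as a direct summand of
$$R^j(fg)_*(\omega_Z(-B'))\otimes L
\;\cong\;R^j(qh)_*(\omega_Z\otimes h^*A)
\;\cong\;q_*(R^jh_*\omega_Z\otimes A).$$
Since $q$ is finite, the last sheaf has no higher cohomology by
(\ref{eq:kollar}). For $j=0$ it lies in $\ga(X)$ by GA1 and GA4. Both
properties pass to direct summands.
\end{proof}

If $L$ is nef and big, then some $L^m(-D)$ is ample with $D$ effective, and
it remains ample when $m$ is increased. So lemma \ref{lemma:root} contains
both \cite[1.4]{A} and the nef and big form of Koll\'ar's theorem.

The ingredients of these two proofs are known. Letting $N$ grow with $D$
fixed is a standard step in proving the theorem of Kawamata and Viehweg
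\cite{Ka, V}, and extracting roots on finite covers goes back to \cite{BG}.
The estimate $b\le v(J)$ can also be deduced from the triviality of the
multiplier ideal of a $\Q$-divisor of multiplicity less than one
\cite[9.5.13]{L}, together with the behaviour of multiplier ideals under
generically finite maps \cite[9.5.42]{L}. Working with the trace from an
arbitrary alteration on which a fractional divisor becomes integral is the
viewpoint of Blickle, Schwede and Tucker \cite{BST}; compare also Bhatt
\cite{B}.

%%%%%%%%%%
\section{Geometric Positivity}

We recall the remaining definitions from \cite{A}. A vector bundle $G$ on a
projective variety $X$ is {\em geometrically semipositive} if tensoring
with $G$ preserves $\ga(X)$. It is {\em geometrically positive} if, in
addition, $f_*\omega_Y\otimes G\in\ga(X)$ for every surjection $f:Y\to X$
from a smooth projective variety.

For a vector bundle $E$ of positive rank, write
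$p:\PP(E)=\mathbf{Proj}(S^\bullet E)\to X$ for the projection and $O(1)$
for the tautological quotient of $p^*E$. One calls $E$ {\em nef} if $O(1)$
is nef. One calls it {\em big} if $S^m(E)\otimes H^{-1}$ is generated by
its global sections over a nonempty open set, for some $m>0$ and some very
ample $H$. The powers $\BS^\mu(E)$ are recalled in the appendix.

\begin{thm}\label{thm:main}
Let $E_1,\ldots,E_n$ be nef vector bundles on a projective variety $X$. For
each $l$, let $\mu(l)$ be a partition and $c_l$ a positive integer with
$c_l\ge\length(\mu(l))$. Set
$$G=\bigotimes_{l=1}^n\ \BS^{\mu(l)}(E_l)\otimes(\det E_l)^{c_l}.$$
\begin{enumerate}
\item[(a)] $G$ is geometrically semipositive.
\item[(b)] Suppose that $E_1$ is big, or merely that
$S^m(E_1)\otimes H^{-1}$ has a nonzero section for some $m>0$ and some
ample $H$. Then $G$ is geometrically positive, and
$$H^i(X,R^jf_*\omega_Y\otimes G)=0\qquad(i>0,\ j\ge0)$$
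for every surjection $f:Y\to X$ from a smooth projective variety.
\end{enumerate}
\end{thm}

Two standard facts about projective bundles go into the proof. The second
is the computation behind Griffiths' vanishing theorem \cite{G}.

\begin{lemma}\label{lemma:nef}
Pullbacks and direct sums of nef bundles are nef. If $V$ is nef and $H$ is
an ample line bundle on $X$, then $O(a)\otimes p^*H$ is ample on $\PP(V)$
for all $a>0$.
\end{lemma}

\begin{proof}
By the universal property of $\PP(E)$, a bundle $E$ is nef exactly when,
for every map $\gamma$ from a smooth projective curve to $X$, every
quotient line bundle of $\gamma^*E$ has nonnegative degree. This condition
is stable under pullback. A quotient line bundle $Q$ of
$\gamma^*(E\oplus E')$ receives a nonzero map from one of the two summands.
If $E$ and $E'$ are nef, then the image is a line bundle of nonnegative
degree, so $\deg Q\ge0$.

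For the last assertion, choose $b>0$ such that $O(1)\otimes p^*H^b$ is
ample. Its product with the nef line bundle $O(ab-1)$ is
$(O(a)\otimes p^*H)^b$.
\end{proof}

\begin{lemma}\label{lemma:proj}
Let $V$ be a vector bundle of rank $r>0$ on $X$, let $k\ge0$, and let
$f:Y\to X$ be a morphism from a smooth projective variety. Let $Y'$ be the
smooth projective variety $Y\times_X\PP(V)=\PP(f^*V)$, with projection
$f':Y'\to\PP(V)$, and set
$$\K^j=R^jf'_*\omega_{Y'}\otimes O(k+r).$$
Then $p_*\K^j\cong R^jf_*\omega_Y\otimes S^k(V)\otimes\det V$, and
$R^ip_*\K^j=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $p':Y'\to Y$ be the other projection. The Euler sequence gives
$$\omega_{Y'}\cong {p'}^*(\omega_Y\otimes f^*\det V)\otimes {f'}^*O(-r).$$
By flat base change and the projection formula,
$$\K^j\cong p^*(R^jf_*\omega_Y\otimes\det V)\otimes O(k).$$
Now apply the projection formula to the flat map $p$, noting that
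$\R p_*O(k)=S^k(V)$ is locally free.
\end{proof}

\begin{proof}[Proof of theorem]
Put $k=\sum|\mu(l)|$, and write $T(V)=S^k(V)\otimes\det V$ for any vector
bundle $V$. By lemma \ref{lemma:schur}, $G$ is a direct summand of $T(V)$
for
\begin{equation}\label{eq:V}
V=E_1^{\oplus c_1}\oplus\cdots\oplus E_n^{\oplus c_n},
\end{equation}
and this $V$ is nef by lemma \ref{lemma:nef}. All the assertions pass to
direct summands, so it is enough to prove them for $T(V)$.

(a) For each projective variety $X$, let $\cC(X)$ now consist of the
coherent sheaves $\F$ such that $\F\otimes T(V)\in\ga(X)$ for every nef
bundle $V$ on $X$. These classes satisfy GA2 and GA3. They satisfy GA4,
because $g_*\F\otimes T(V)\cong g_*(\F\otimes T(g^*V))$ and $g^*V$ is nef.
For $f$ and $H$ as in GA1, and $r=\rk V$, lemma \ref{lemma:proj} gives
$$f_*\omega_Y\otimes H\otimes T(V)\cong
p_*\bigl(f'_*\omega_{Y'}\otimes O(k+r)\otimes p^*H\bigr).$$
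This lies in $\ga(X)$, since $O(k+r)\otimes p^*H$ is ample. So $\cC$
satisfies GA1 too, and $\ga\subseteq\cC$ by minimality.

(b) Take $V$ as in (\ref{eq:V}), of rank $r$. As $S^m(E_1)$ is a summand of
$S^m(V)$, the hypothesis provides a nonzero element of
$$H^0(X,S^m(V)\otimes H^{-1})=H^0(\PP(V),O(m)\otimes p^*H^{-1}).$$
Let $D$ be its divisor of zeros on $\PP(V)$, and let $L=O(k+r)$. Then
$$L^N(-D)\cong O(N(k+r)-m)\otimes p^*H$$
is ample for all $N>m$. If $f$ is surjective, then so is $f'$, and lemma
\ref{lemma:root} applies to $f'$, $L$ and $D$. It says that $\K^0$ is
geometrically acyclic and that no $\K^j$ has higher cohomology. By lemma
\ref{lemma:proj}, it follows that
$f_*\omega_Y\otimes T(V)\cong p_*\K^0\in\ga(X)$, and that
$$H^i(X,R^jf_*\omega_Y\otimes T(V))\cong H^i(\PP(V),\K^j)=0$$
for $i>0$. Together with (a), this proves (b).
\end{proof}

\begin{remark}
The second hypothesis in (b) is strictly weaker than bigness, as
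$O_X\oplus H$ shows when $\dim X>0$. For $Y=X$ smooth, vanishing theorems
under weak bigness hypotheses of this kind are due to Schneider \cite{S}
and Manivel \cite{M1}; see also \cite[2.12]{A}.
\end{remark}

%%%%%%%%%%
\section{Corollaries of Theorem \ref{thm:main}}

It remains to translate into the notation of \cite{A}, which is recalled in
the appendix. The first corollary is \cite[thm 2]{A}.

\begin{cor}\label{cor:pos}
For a nef vector bundle $E$ on a projective variety and a nonzero partition
$\lambda$, the bundle $\BS_+^\lambda(E)$ is geometrically semipositive. It
is geometrically positive when $E$ is also big.
\end{cor}

\begin{proof}
Take $n=1$, $\mu(1)=\lambda$ and $c_1=\length(\lambda)$.
\end{proof}

The second is the vanishing theorem \cite[3.3]{A}. For ample bundles on
$Y=X$ smooth, it goes back to Griffiths \cite{G}, Demailly \cite{D} and
Manivel \cite{M2}. Arapura reaches the case $j>0$ through a further theorem
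of Koll\'ar \cite[2.24]{Ko2}. We can do without it, because lemma
\ref{lemma:root} treats all $j$ at once.

\begin{cor}\label{cor:van}
Let $f:Y\to X$ be a morphism of projective varieties, where $Y$ has
rational singularities. Let $E_1,\ldots,E_n$ be nef vector bundles on $X$,
and let $\lambda(l)\in Pos(\rk E_l)$. Assume that for some $l$ with
$\lambda(l)\ne0$, the bundle $E_l$ is big on $f(Y)$. Then
$$H^i\bigl(X,R^jf_*\omega_Y\otimes\BS^{\lambda(1)}(E_1)\otimes\cdots\otimes
\BS^{\lambda(n)}(E_n)\bigr)=0\qquad(i>0,\ j\ge0).$$
\end{cor}

\begin{proof}
Replace $X$ by $f(Y)$. Since the singularities are rational, a resolution
$\pi:\tilde Y\to Y$ satisfies $\R\pi_*\omega_{\tilde Y}=\omega_Y$
\cite[2.68, 5.10]{KM}, so we may also assume that $Y$ is smooth. Discard
the trivial factors, those with $\lambda(l)=0$. For each remaining $l$, put
$e=\rk E_l$ and $c_l=\lambda(l)_e$, and let $\mu(l)$ be obtained by
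subtracting $c_l$ from the first $e$ entries of $\lambda(l)$. The
definition of $Pos(e)$ says that $c_l\ge\length(\mu(l))$, and this forces
$c_l>0$ as $\lambda(l)\ne0$. By (\ref{eq:det}), the tensor product is then
the bundle $G$ of theorem \ref{thm:main}.
\end{proof}

In \cite[3.3]{A} it is left implicit that the big bundle carries a nonzero
partition, and that it is big on $f(Y)$ (which is automatic for surjective
$f$). Neither proviso can be dropped.

\begin{ex}
Take $n=1$. If $X=Y=\PP^1$, $E_1=O(1)$ and $\lambda(1)=0$, then the group
with $i=1$ and $j=0$ is $H^1(\PP^1,\omega_{\PP^1})\ne0$. The same group
appears when $X$ is the blow up of $\PP^2$ at a point, $Y$ is the
exceptional curve, $E_1$ is the nef and big pullback of $O_{\PP^2}(1)$, and
$\lambda(1)=(1)$.
\end{ex}

%%%%%%%%%%
\section{Appendix: Schur-Weyl Powers as Summands}

Let $\mu=(\mu_1\ge\mu_2\ge\cdots)$ be a partition, with sum $|\mu|$ and
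with $\length(\mu)$ nonzero parts. Fix a Young tableau of shape $\mu$. In
the rational group algebra of the symmetric group on $|\mu|$ letters, let
$\rho$ be the average of the permutations preserving each row, and let
$\kappa$ be the signed sum of those preserving each column. A nonzero
multiple $e_\mu$ of $\rho\kappa$ is idempotent, and for a vector bundle $E$
one sets $\BS^\mu(E)=E^{\otimes|\mu|}e_\mu$ \cite[4.1, 6.1]{FH}. If
$\length(\mu)\le e=\rk E$ and $c\ge0$, then \cite[15.5]{FH}
\begin{equation}\label{eq:det}
\BS^{(\mu_1+c,\ldots,\mu_e+c)}(E)\cong\BS^\mu(E)\otimes(\det E)^c .
\end{equation}
Arapura writes $\BS_+^\lambda(E)$ for
$\BS^\lambda(E)\otimes(\det E)^{\length(\lambda)}$. His set $Pos(e)$
consists of the partitions $\lambda$ with at most $e$ parts such that
$\lambda_e\ge\length(\lambda_1-\lambda_e,\ldots,\lambda_{e-1}-\lambda_e)$.

The following is the device of \cite[2.2]{KiM}, written for several
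bundles; see also \cite[sect. 7.3]{L}.

\begin{lemma}\label{lemma:schur}
Suppose that $c_l\ge\length(\mu(l))$ for all $l$. Put
$V=\bigoplus_lE_l^{\oplus c_l}$ and $k=\sum_l|\mu(l)|$. Then
$\bigotimes_l\BS^{\mu(l)}(E_l)\otimes(\det E_l)^{c_l}$ is a direct summand
of $S^k(V)\otimes\det V$.
\end{lemma}

\begin{proof}
For $c\ge\length(\mu)$, right multiplication by $\rho$ maps $\BS^\mu(E)$
into
$$E^{\otimes|\mu|}\rho\cong S^{\mu_1}(E)\otimes\cdots\otimes S^{\mu_c}(E).$$
Right multiplication by $e_\mu$ is a left inverse, because
$\rho e_\mu=e_\mu$. Hence $\bigotimes_l\BS^{\mu(l)}(E_l)$ is a summand of
$\bigotimes_l\bigotimes_{a=1}^{c_l}S^{\mu(l)_a}(E_l)$. The latter is one of
the terms in the usual expansion of $S^k(V)$ as the symmetric power of a
direct sum. Finally, $\det V=\bigotimes_l(\det E_l)^{c_l}$.
\end{proof}

%%%%%%%%%%
\end{document}
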